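\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\begin{document}

\title[Cusp forms sharing Hecke eigenvalues]
{A short proof of the theorem of Prasad and Raghunathan on cusp forms
sharing Hecke eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the Hecke eigenvalues of a cusp form on $\GL_n$, $n\le 3$, occur
almost everywhere among those of a cusp form on $\GL_{n+2}$. Prasad and
Raghunathan proved that the two are then twisted symmetric powers of a single
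form on $\GL_2$, assuming two cases of functoriality when $n=3$. We give a
short proof under the same hypotheses. It uses no cuspidality criterion for
symmetric powers and no division into polyhedral types.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a number field $F$. By a cusp form on $\GL_d$ we mean an irreducible
cuspidal automorphic representation $\sigma$ of $\GL_d(\A_F)$. At almost every
place $v$, its Hecke eigenvalues form a multiset $H(\sigma_v)$ of $d$ nonzero
complex numbers. According to the strong multiplicity one theorem
\cite[Theorem 4.4]{JS2}, a finite list of cusp forms is determined, up to order,
by the unions of these multisets at almost all places.

\medskip
\noindent{\bf Definition} (\cite{PR}){\bf :} We write $\pi_1\preceq\pi_2$, and
call $\pi_1$ {\bf immersed} in $\pi_2$, when $H(\pi_{1,v})$ is a submultiset of
$H(\pi_{2,v})$ for almost all $v$.
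\medskip

If $\pi$ is a cusp form on $\GL_2$ with central character $\omega$, the
eigenvalues of $\omega\,\Sym^{n-1}\pi$ are those of $\Sym^{n+1}\pi$ with the two
extreme ones removed. Prasad and Raghunathan asked whether, up to twist, every
immersed pair of cusp forms on $(\GL_n,\GL_{n+2})$ is of this kind. They found
a counterexample for $n=4$. Their main result is the positive answer for
$n\le3$ \cite[Propositions 3--5]{PR}.

\begin{thm}[Prasad--Raghunathan]\label{main}
Let $n\in\{1,2,3\}$, and let $\pi_1\preceq\pi_2$ be cusp forms on $\GL_n$ and
$\GL_{n+2}$. If $n=3$, assume:
\begin{itemize}
\item[(H)] $\Lambda^2\pi_2$ is automorphic, and so is $\Sym^6\pi$ for every cusp
form $\pi$ on $\GL_2$ such that $\pi_1$ is a twist of $\Sym^2\pi$.
\end{itemize}
Then there are a cusp form $\pi$ on $\GL_2$, with central character $\omega$,
and a Gr\"ossencharacter $\chi$ such that
\[
\pi_1=\chi\omega\otimes\Sym^{n-1}\pi,\qquad \pi_2=\chi\otimes\Sym^{n+1}\pi .
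\]
If $n=2$, then $\pi_1$ is not CM, and one may take $\pi=\pi_1$ and
$\chi=\omega^{-1}$.
\end{thm}

The two lifts in (H) are the ones assumed in \cite{PR}, in the paragraph before
Proposition 5, and we do not remove them. Both the hypotheses and the conclusion
are stable under twisting $\pi_1$ and $\pi_2$ by a common character.

Our starting point is a relation which is linear in $\pi_1$ and $\pi_2$. It
therefore needs no functoriality, and is available for every $n$.

\begin{prop}\label{dual}
Let $n\geq1$, and let $\pi_1\preceq\pi_2$ be cusp forms on $\GL_n$ and
$\GL_{n+2}$ with central characters $\omega_1,\omega_2$. Put
$\delta=\omega_2/\omega_1$. Then
\[
\pi_1\cong\delta\otimes\pi_1^\vee,\qquad \pi_2\cong\delta\otimes\pi_2^\vee .
\]
Moreover, a common twist makes $\pi_1$ and $\pi_2$ unitary. If $n$ is odd, a
common twist makes them selfdual with trivial central characters.
\end{prop}

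\begin{proof}
Write $H(\pi_{2,v})=H(\pi_{1,v})\sqcup\{y,z\}$. The eigenvalue of $\delta$ at
$v$ is $yz$, and the map $u\mapsto yz/u$ preserves $\{y,z\}$. Hence the isobaric
sums
\[
\pi_2\boxplus(\delta\otimes\pi_1^\vee)\qquad\text{and}\qquad
(\delta\otimes\pi_2^\vee)\boxplus\pi_1
\]
have the same eigenvalues almost everywhere. Strong multiplicity one matches the
summands of equal rank, which gives the two isomorphisms.

In particular $\omega_1^2=\delta^n$. Twisting by $\mu$ replaces
$(\omega_1,\delta)$ by $(\omega_1\mu^n,\delta\mu^2)$. For $\mu=|\delta|^{-1/2}$
both become unitary. For $n=2k+1$ and $\mu=\delta^k/\omega_1$, both become
trivial.
\end{proof}

We keep two ideas from \cite[Lemmas 2 and 3]{PR}: the identity \eqref{identity}
below, and moving a factor across a Rankin--Selberg product so as to find
$\pi_2$ in $\pi_1^\vee\boxtimes\Sym^2\pi_1$. What we need of them is proved in
Section~\ref{prelim}. For $n=1$ our argument is essentially theirs. For $n=2,3$
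it is shorter in three ways.

\begin{enumerate}
\item For $n=3$, the main difficulty is to exclude the possibility that $\pi_2$
comes from $\Sym^6\pi$ instead of $\Sym^4\pi$. Section 4 of \cite{PR} does this
by finding the isobaric type of $\Sym^6\pi$ for tetrahedral, octahedral and
quasi-icosahedral $\pi$, using the structure theorems of Kim--Shahidi \cite{KS2}
and Ramakrishnan \cite{Ra2}. We replace all of this by the single relation
\eqref{either}.
\item For $n=2$, one inequality (Lemma~\ref{key}) applies whether or not $\pi_1$
is CM. This removes the separate analysis of CM forms by means of a tensor
product on $\GL_2\times\GL_2$. We also never need to show that
$\pi_1\boxtimes\pi_2$ is automorphic.
\item Proposition~\ref{dual} replaces the theorem on poles of exterior square
$L$-functions on $\GL_5$, from which \cite{PR} derives the essential selfduality
of $\pi_1$.
\end{enumerate}

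\section{Preliminaries}\label{prelim}

We regard a multiset in $\C^\times$ as an element of the group ring
$\Z[\C^\times]$. Let $R$ be the ring of families $X=(X_v)$ of elements of
$\Z[\C^\times]$, indexed by the finite places, where families which agree almost
everywhere are identified. On multisets, addition is union and multiplication
forms all pairwise products. The involution $X\mapsto X^\vee$ inverts every
entry. For a family of multisets of size $d$, we call $d$ the rank, and
$\Sym^k$ and $\Lambda^k$ have their usual meaning.

We identify a cusp form with its family of Hecke eigenvalues. By strong
multiplicity one, distinct cusp forms are linearly independent in $R$. Let
$R_0\subset R$ be the additive group generated by the unitary cusp forms, and
let $\ip{\cdot}{\cdot}$ be the bilinear form on $R_0$ for which they are
orthonormal. We call $X$ \emph{automorphic} if it is a sum of unitary cusp
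forms. This is the usual meaning of automorphy for a lift of a unitary form; by
Remark~\ref{unitary}, the unitarity of the summands adds nothing to (H). If $X$
and $Y$ are automorphic, then $\ip XY\ge0$, and $X$ is cuspidal if and only if
$\ip XX=1$.

We need three more published results, all of which are also used in \cite{PR}.

\begin{thm}\label{inputs}\leavevmode
\begin{itemize}
\item[(a)] {\rm (\cite{JS1}, \cite{JS2}, \cite[Theorem 5.2]{Sh}.)} Let
$\sigma,\tau$ be unitary cusp forms, and $\Sigma$ a finite set of places
containing the archimedean and ramified ones. The Euler product
$L^\Sigma(s,\sigma\times\tau^\vee)$ converges absolutely for
$\mathrm{Re}(s)>1$ and continues meromorphically. At $s=1$ it has a simple pole
if $\sigma\cong\tau$, and is finite and nonzero otherwise.
\item[(b)] {\rm (\cite{GJ}, \cite{KS1}, \cite{Kim}.)} The lifts $\Sym^2$,
$\Sym^3$, $\Sym^4$ of a unitary cusp form on $\GL_2$, and the lift $\Lambda^2$
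of a unitary cusp form on $\GL_4$, are automorphic.
\item[(c)] {\rm (\cite[Theorem A]{Ra1}.)} A selfdual cusp form on $\GL_3$ with
trivial central character equals $\omega^{-1}\Sym^2\pi$ for some unitary cusp
form $\pi$ on $\GL_2$ with central character $\omega$.
\end{itemize}
\end{thm}

The first lemma is the familiar use of (a) as a substitute for Schur
orthogonality.

\begin{lemma}\label{pairing}
For $X,Y\in R_0$, the integer $\ip XY$ depends only on the product
$XY^\vee\in R$. In particular, it vanishes if $XY^\vee=0$.
\end{lemma}

\begin{proof}
For $Z\in R$ put
\[
L^\Sigma(s,Z)=\prod_{v\notin\Sigma}\ \prod_{z\in\C^\times}
(1-zq_v^{-s})^{-Z_v(z)},
\]
where $Z_v(z)$ is the coefficient of $z$ in $Z_v$ and $q_v$ is the norm of $v$.
This turns sums into products. By Theorem~\ref{inputs}(a) and bilinearity,
$\ip XY=-\mathrm{ord}_{s=1}L^\Sigma(s,XY^\vee)$ for every sufficiently large
finite set $\Sigma$.
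\end{proof}

From now on $\pi_1\preceq\pi_2$ are twisted as in Proposition~\ref{dual}. Thus
they are unitary, and $\omega_1=\omega_2=\delta=1$ if $n$ is odd. In $R$ we
write
\[
W=\pi_1,\qquad V=\pi_2=W+A,\qquad Q=\Sym^2W .
\]
Here $A$ is a family of multisets of size two, with $\Lambda^2A=\delta$.

\begin{lemma}\label{key}
Let $n\ge2$, and suppose that $\Lambda^2V$, $Q$ and $W^\vee Q$ are automorphic.
Then
\[
\ip{V}{W^\vee Q}\ \ge\ \ip{Q-\delta}{Q}\ \ge\ 1 .
\]
\end{lemma}

\begin{proof}
Since $\Lambda^2V=\Lambda^2W+WA+\delta$ and $W^2=\Lambda^2W+Q$, we have
\begin{equation}\label{identity}
VW=\Lambda^2V+Q-\delta .
\end{equation}
Multiply by $Q^\vee$ and apply Lemma~\ref{pairing}. This gives
\[
\ip{V}{W^\vee Q}=\ip{\Lambda^2V}{Q}+\ip{Q-\delta}{Q}\ge\ip{Q-\delta}{Q}.
\]
If $Q=\sum m_\sigma\sigma$ is the decomposition into cusp forms, the last number
is $m_\delta(m_\delta-1)+\sum_{\sigma\ne\delta}m_\sigma^2$. It is positive
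because $Q$ has rank greater than one.
\end{proof}

\section{The results}

The next three propositions are the cases $n=1,2,3$ of Theorem~\ref{main} for
the normalized pair, with $\chi=\omega^{-1}$, $\omega^{-1}$ and $\omega^{-2}$
respectively.

\begin{prop}
If $n=1$, then $W=1$ and $V=\omega^{-1}\Sym^2\pi$ for a cusp form $\pi$ on
$\GL_2$ with central character $\omega$.
\end{prop}

\begin{proof}
By Proposition~\ref{dual}, $W=\omega_1=1$, and Theorem~\ref{inputs}(c) applies
to $V$.
\end{proof}

\begin{prop}
If $n=2$ and $\omega=\omega_1$, then $V=\omega^{-1}\Sym^3W$, and $W$ is not CM.
\end{prop}

\begin{proof}
As $W^\vee=\omega^{-1}W$, the Clebsch--Gordan formula gives
\[
W^\vee Q=W+\omega^{-1}\Sym^3W .
\]
By Theorem~\ref{inputs}(b), Lemma~\ref{key} applies, so $V$ occurs in this sum.
Being a cusp form of rank four, $V$ must equal $\omega^{-1}\Sym^3W$.

Now $W^\vee Q=W+V$ and $W^2=Q+\omega$, so Lemma~\ref{pairing} gives
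\[
1=\ip{W^\vee Q}{W}=\ip{Q}{Q+\omega}\ge\ip QQ .
\]
Thus $Q$ is cuspidal. A CM form satisfies $W=\eta W$ for a quadratic character
$\eta\neq1$. That would give $\ip{Q+\omega}{\omega\eta}=\ip{W}{\eta W}=1$, and
the character $\omega\eta$ would occur in $Q$, which is impossible.
\end{proof}

\begin{prop}
If $n=3$ and {\rm (H)} holds, then $W=\omega^{-1}\Sym^2\pi$ and
$V=\omega^{-2}\Sym^4\pi$ for a cusp form $\pi$ on $\GL_2$ with central
character $\omega$.
\end{prop}

\begin{proof}
By Proposition~\ref{dual} and Theorem~\ref{inputs}(c), there is a unitary $\pi$
with $W=\omega^{-1}\Sym^2\pi$. Put $S_{2k}=\omega^{-k}\Sym^{2k}\pi$. Its entries
at $v$ are $x^j$, $-k\le j\le k$, where $x=x_v$ is the ratio of the two
eigenvalues of $\pi$. Therefore
\[
W=W^\vee=S_2,\qquad Q=1+S_4,\qquad W^\vee Q=2S_2+S_4+S_6 .
\]
By Theorem~\ref{inputs}(b) and (H), Lemma~\ref{key} applies, with $\delta=1$.

Suppose that $V\ne S_4$. As $V$ is a cusp form of rank five, it then occurs in
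neither $S_2$ nor $S_4$, and it occurs at most once in $S_6$, which has rank
seven. Hence
\[
1\ \ge\ \ip{V}{S_6}=\ip{V}{W^\vee Q}\ \ge\ \ip{S_4}{1+S_4}\ \ge\
\ip{S_4}{S_4}\ \ge\ 1 .
\]
Equality holds throughout. So $S_4$ is cuspidal, and $S_6=V+T$ with $T$
automorphic of rank two. Subtracting $S_2$, we find that for almost all $v$
\[
A_v+T_v=\{x^2,x^{-2},x^3,x^{-3}\}.
\]
Since $\delta=1$, the two entries of $A_v$ are inverse to each other, so $A_v$
is $\{x^2,x^{-2}\}$ or $\{x^3,x^{-3}\}$. In the first case $S_4$ agrees at $v$
with $S_2+A=V$. In the second case $T_v=\{x^2,x^{-2}\}$, and $S_4$ agrees at $v$
with $S_2+T$. Consequently
\begin{equation}\label{either}
(S_4-V)\,(S_4-S_2-T)^\vee=0\quad\text{in }R,
\end{equation}
and Lemma~\ref{pairing} gives $\ip{S_4-V}{S_4-S_2-T}=0$. But $S_4$ and $V$ are
distinct cusp forms of rank five, while every summand of $S_2+T$ has rank at
most three. So this pairing equals $\ip{S_4}{S_4}=1$, a contradiction.
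\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{remark}\label{unitary}
One might read (H), or Theorem~\ref{inputs}(b), as saying only that the lifts
are isobaric sums of cusp forms, possibly nonunitary. For the lifts used above,
the summands are then automatically unitary.

To see this, put $B=W$ if $n=2$, and $B=W-1$ if $n=3$. Each of $A_v$ and $B_v$
is a pair whose product has absolute value one. The larger entry of such a pair
has absolute value at most one more than that of the trace. So all their entries
$z$ satisfy
\[
|z|^{\pm1}\le M_v:=2+|\mathrm{tr}\,V_v|+|\mathrm{tr}\,W_v| ,
\]
and all entries $u$ of the lifts in question satisfy $|u|^{\pm1}\le M_v^3$. The
central character of a nonunitary summand has absolute value $|\cdot|^t$ with
$t\ne0$. This would force $M_v\ge q_v^{\varepsilon}$ for some $\varepsilon>0$
and almost all $v$, and $\sum_vM_v^2q_v^{-1-2\varepsilon}$ would diverge. But
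this series converges, by the absolute convergence in Theorem~\ref{inputs}(a)
for $V\times V^\vee$ and $W\times W^\vee$.
\end{remark}

\begin{thebibliography}{Kim}

\bibitem[GJ]{GJ} S. Gelbart and H. Jacquet, \emph{A relation between automorphic
representations of $\GL(2)$ and $\GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. (4)
\textbf{11} (1978), 471--542.

\bibitem[JS1]{JS1} H. Jacquet and J. Shalika, \emph{On Euler products and the
classification of automorphic representations I}, Amer. J. Math. \textbf{103}
(1981), 499--558.

\bibitem[JS2]{JS2} H. Jacquet and J. Shalika, \emph{On Euler products and the
classification of automorphic forms II}, Amer. J. Math. \textbf{103} (1981),
777--815.

\bibitem[Kim]{Kim} H. Kim, \emph{Functoriality for the exterior square of
$\GL_4$ and the symmetric fourth of $\GL_2$}, J. Amer. Math. Soc. \textbf{16}
(2003), 139--183.

\bibitem[KS1]{KS1} H. Kim and F. Shahidi, \emph{Functorial products for
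$\GL_2\times\GL_3$ and the symmetric cube for $\GL_2$}, Ann. of Math. (2)
\textbf{155} (2002), 837--893.

\bibitem[KS2]{KS2} H. Kim and F. Shahidi, \emph{Cuspidality of symmetric powers
with applications}, Duke Math. J. \textbf{112} (2002), 177--197.

\bibitem[PR]{PR} D. Prasad and R. Raghunathan, \emph{Relations between cusp
forms sharing Hecke eigenvalues}, Represent. Theory \textbf{26} (2022),
1063--1079. Statements are numbered as in arXiv:2007.14639.

\bibitem[Ra1]{Ra1} D. Ramakrishnan, \emph{An exercise concerning the selfdual
cusp forms on $\GL(3)$}, Indian J. Pure Appl. Math. \textbf{45} (2014),
777--785.

\bibitem[Ra2]{Ra2} D. Ramakrishnan, \emph{Remarks on the symmetric powers of
cusp forms on $\GL(2)$}, in Automorphic forms and $L$-functions I, Contemp.
Math. \textbf{488}, Amer. Math. Soc., 2009, 237--256.

\bibitem[Sh]{Sh} F. Shahidi, \emph{On certain $L$-functions}, Amer. J. Math.
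\textbf{103} (1981), 297--355.

\end{thebibliography}

\end{document}
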